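\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\def\ep{\epsilon}\def\pa{\partial}\def\la{\lambda}\def\L{\Lambda}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\TT{\mathbb{T}}
\def\cAh{\hat{\mathcal{A}}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cY{\mathcal{Y}}
\def\sT{\mathsf{T}}\def\sU{\mathsf{U}}\def\sq{\mathsf{q}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The extended bigraded Toda hierarchy at finite lattice step}
\author{Claude}
\date{Autonomous unpublished manuscript}
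\begin{abstract}
The flows, the solutions and the tau function of Carlet's extended bigraded Toda hierarchy are formal series in the lattice step $\ep$, in general divergent. We remove the assumption that $\ep$ is formal, for all $N,M$ and for all the flows, including the logarithmic ones. For every $\ep>0$ we solve the Cauchy problem with bounded analytic data on a strip. The tau function is entire in the non-logarithmic times and holomorphic for small logarithmic times, and the last restriction cannot in general be dropped. We then prove that every formal solution with analytic data on an interval is the asymptotic expansion of exact solutions whose tau functions are entire in all the variables. For Gevrey data the accuracy is exponential.
\end{abstract}
\maketitle

\section{Introduction}
The extended Toda hierarchy \cite{CDZ} arises from the Toda lattice when the space variable is made continuous and flows generated by the logarithm of the Lax operator are added. Carlet \cite{Ca} generalized it to the operators
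\begin{equation}\label{lax}
L=\L^N+u_{N-1}\L^{N-1}+\dots+u_{-M}\L^{-M},\qquad \L a(x)=a(x+\ep),
\end{equation}
with $N,M\geq1$. He proved that the roots and the logarithm of $L$ exist, that they generate commuting bihamiltonian flows, and that each solution has a tau function. In these theorems $\ep$ is a formal variable, which is what allows one to invert $\L-1$ on derivatives. The resulting series diverge even for very simple data (Example \ref{diverge}), so one cannot substitute a number for $\ep$.

The later theory is also algebraic. It includes the Hirota equations and the relation with the Gromov--Witten theory of orbifold lines \cite{MT,LHWC,CL}, the additional symmetries \cite{BW} and the central invariants \cite{LQW}. Darboux transformations \cite{LS,BY} give particular solutions, such as solitons. We know of no earlier existence theorem for the whole hierarchy with general data and a numerical value of $\ep$, nor of one which relates general formal solutions to true ones.

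Here we prove two such theorems. Theorem \ref{cauchy} solves the Cauchy problem for all the flows at once, at any $\ep>0$. Theorem \ref{main} and Corollary \ref{all} show that Carlet's roots, logarithm, solution and tau function are always, for analytic data, the asymptotic expansions of exact objects given by an entire tau function. The expansions hold along the whole interval on which the data are given, and on a ball in the infinitely many times which does not depend on $\ep$. We do not determine the largest region of times where they hold, and we claim no regularity of the exact solutions in $\ep$.

The construction starts from Takasaki's observation \cite{Ta} that the logarithmic flows have the form of the $(2+1)$-dimensional flows studied in \cite{IT}: they shift $x$ by a function of the spectral parameter. A formal factorization problem for extended Toda flows appears in \cite{LH}. We combine this shift with the determinants of Segal and Wilson \cite{SW} and with the Oka--Grauert principle. Formal WKB expansions of Toda wave functions and tau functions are treated in \cite{TT}. The use of Nagumo norms and of truncated series as quasi-solutions comes from singular perturbation theory \cite{CRSS,FS}.

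Section 2 contains the definitions and the statements. In Section 3 the hierarchy is rewritten as a matrix linear problem, and in Section 4 tau functions are built from double loops. Section 5 inverts the discrete derivative and solves the Cauchy problem. Section 6 estimates the formal solutions, and Section 7 compares them with the exact ones.

\section{Formal and exact solutions}
We recall what is needed from \cite{Ca}, define exact solutions and state the results.

Put $n=N+M$, $D=\ep\pa_x$, $u_N=1$ and $v=(u_{N-1},\dots,u_{-M+1},\log u_{-M})$. Dressing operators $P=1+\sum_{j\geq1}p_j\L^{-j}$ and $Q=\sum_{j\geq0}q_j\L^j$ satisfy
\begin{equation}\label{dress}
L=P\L^NP^{-1}=Q\L^{-M}Q^{-1}.
\end{equation}
With $U_1=(DP)P^{-1}$ and $U_2=(DQ)Q^{-1}$ they define
\[
L^{\frac1N}=P\L P^{-1},\qquad L^{\frac1M}=Q\L^{-1}Q^{-1},\qquad 2\log L=U_2-U_1 .
\]
Since $DL=[U_1,L]=[U_2,L]$, the logarithm commutes with $L$.

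We collect the times in a triple $t=(f,g,\phi)$ of power series without constant term. Those with
\[
\|t\|_R=\sum_{j\geq1}\big(|f_j|R^{j/N}+|g_j|R^{j/M}+|\phi_j|R^j\big)<\infty
\]
form a Banach space $\TT_R$. For a polynomial triple $s=(f,g,\phi)$ let $\pa_s$ be the derivative in the direction $s$, and put
\[
B_s=f(L^{\frac1N})+g(L^{\frac1M})+2\phi(L)\log L .
\]
The Sato equations
\begin{equation}\label{sato}
\ep\pa_sP=-(B_s)_-P,\qquad \ep\pa_sQ=(B_s)_+Q
\end{equation}
imply the Lax equations $\ep\pa_sL=[(B_s)_+,L]$. Here $+$ and $-$ select the non-negative and the negative powers of $\L$, and $\res$ will denote the coefficient of $\L^0$. Up to a linear change of times which preserves degrees, these are the flows $t^{\alpha,p}$ of \cite{Ca}, with $t^{-M,0}$ identified with $x$. The flows of the integer powers of $L$ are listed twice, which is harmless. The $\phi_j$ are the logarithmic times.

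In the formal theory $\L=e^D$, and $S_j=(\L^j-1)/D=j+O(D)$ is invertible for $j\neq0$. Let $\cAh$ be the algebra of $\ep$-series of differential polynomials in $u_j$, $u_{-M}^{\pm1/M}$ and $\log u_{-M}$, graded by $\deg u_j=1-j/N$ and $\deg\log u_{-M}=0$. An element of positive degree which is killed by $\pa_x$ vanishes. Give the directions $f_j,g_j,\phi_j$ the degrees $j/N,j/M,j$. We use the following results of \cite{Ca}, where $s,s',s''$ are such monomial directions.
\begin{itemize}
\item The coefficient of $\L^j$ in $B_s$ lies in $\cAh$, has degree $\deg s-j/N$, is at most linear in $\log u_{-M}$, and contains $i$ derivatives at order $\ep^i$. Moreover $2\res\log L=-S_{-M}^{-1}\log u_{-M}$.
\item The Lax equations define commuting derivations $\pa_s$ of $\cAh$, of degree $\deg s$.
\item There is a unique $\Omega_{ss'}\in\cAh$ of degree $\deg s+\deg s'$ with
\begin{equation}\label{omega}
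(\L-1)\Omega_{ss'}=\ep\pa_{s'}\res B_s .
\end{equation}
Both $\Omega_{ss'}$ and $\pa_{s''}\Omega_{ss'}$ are symmetric in their indices.
\end{itemize}
An initial datum $v^0$ thus determines a \emph{formal solution}, a power series in $t$ and $\ep$. A tau function for it in the sense of \cite{Ca} is $\exp(\ep^{-2}\cF)$, where
\begin{equation}\label{ftau}
\pa_s\pa_{s'}\cF=\Omega_{ss'},\qquad S_1\pa_x\pa_s\cF=\res B_s,\qquad S_1\pa_x^2\cF=2\res\log L .
\end{equation}

Now let $\ep$ be a positive number. For $h,\delta\in(0,\infty]$ put $\Sigma_h=\{|\im x|<h\}$ and
\[
\cU(h,\delta,R)=\{(x,t)\in\Sigma_h\times\TT_R:\ \|\phi\|_R<\delta\}.
\]
The symbols of $P,Q$ are $P(k)=1+\sum p_jk^{-j}$ and $Q(k)=\sum q_jk^{-j}$. Let $[k]$ be the power series whose $j$-th coefficient is $k^{-j}/j$.

\begin{defi}
An \emph{exact solution} on $\cU(h,\delta,R)$ is given by a holomorphic function $\tau$ on this set, with $\tau(x,0)\not\equiv0$, such that the operators with symbols
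\begin{equation}\label{satof}
P(k)=\frac{\tau(x,f-\ep[k],g,\phi)}{\tau(x,t)},\qquad Q(k)=\frac{\tau(x+\ep,f,g+\ep[k],\phi)}{\tau(x,t)}
\end{equation}
satisfy \eqref{dress} and \eqref{sato}. It is \emph{entire} if $h=\delta=\infty$.
\end{defi}

For an exact solution the symbols converge for large $k$, the roots and the logarithm have meromorphic coefficients, and all the Lax equations hold with the true shift. Since $q_0=\L\tau/\tau$, so does Carlet's formula $\res B_s=\ep(\L-1)\pa_s\log\tau$ for the Hamiltonian densities. The operators $P,Q$ are determined by their values at $t=0$. They are not determined by $L$, because periodic functions lie in the kernel of $\L-1$.

\begin{thm}\label{cauchy}
Let $\ep>0$, let $v^0$ be bounded and holomorphic on $\Sigma_r$, and let $h+\delta<r$. For some $R$ there is an exact solution on $\cU(h,\delta,R)$ whose Lax operator at $t=0$ is given by $v^0$.
\end{thm}

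A series $a=\sum a_j\ep^j$ with holomorphic coefficients is \emph{Gevrey} on a set if $|a_j|\leq C^{j+1}j!$ there. For a family $a_\ep$ defined for small $\ep>0$ we write $a_\ep\approx a$ if
\[
\Big|a_\ep-\sum_{j<m}a_j\ep^j\Big|\leq C^{m+1}m!\,\ep^m\qquad\text{for all }m\geq0 .
\]
We use the standard properties of this relation (see e.g.\ \cite{Ba}). The relation $a_\ep\approx0$ means $a_\ep=O(e^{-c/\ep})$ for some $c>0$. The truncation $\hat a=\sum_{j\leq\eta/\ep}a_j\ep^j$ of a Gevrey series satisfies $\hat a\approx a$ if $\eta$ is small. The relation is preserved by sums, products, integrals and composition with holomorphic functions, and, on a smaller domain, by derivatives and by $\L^{\pm1}$.

Let $I\subset\R$ be a compact interval containing $0$, and let $I_r$ be its complex $r$-neighbourhood.

\begin{thm}\label{main}
Let $v^0$ be Gevrey on $I_r$. There are $R,h>0$ such that the following holds on $\cV=I_h\times\{\|t\|_R<h\}$.
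\begin{enumerate}
\item[(a)] The formal solution with datum $v^0$ is Gevrey, and \eqref{ftau} has a Gevrey solution $\cF$.
\item[(b)] For every small $\ep>0$ there is an entire exact solution, with $\tau_\ep\neq0$ on $\cV$, such that $\ep^2\log\tau_\ep\approx\cF$. Each coefficient of its operators $L$, $L^{\frac1N}$, $L^{\frac1M}$, $\log L$ is $\approx$ the corresponding formal series.
\item[(c)] If $v^0$ is independent of $\ep$ and extends to a bounded holomorphic function on $\Sigma_r$, the same asymptotics hold for a family of exact solutions on $\cU(h,h,R)$ whose initial value is exactly $v^0$.
\end{enumerate}
\end{thm}

\begin{corol}\label{all}
Let $v^0$ be any power series in $\ep$ with coefficients holomorphic on $I_r$. Then the formal solution and a solution $\cF$ of \eqref{ftau} have coefficients holomorphic on a common set $\cV$, and Theorem \ref{main}(b) holds with ordinary asymptotic expansions in place of $\approx$.
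\end{corol}

\section{The linear problem}
We express the Sato equations through an $n\times n$ matrix of symbols. This section is algebraic and applies to both formal and numerical $\ep$.

Consider pairs of Laurent series in $k^{-1}$, multiplied componentwise. Put
\[
\la=(k^N,k^M),\quad T=(k,k^{-1}),\quad \xi=(f(k),-g(k)),\quad \chi=(P(k),Q(k)).
\]
A condition such as $|\la|>R$ refers to both components. Let $e_j=(k^j,0)$ for $j\geq0$ and $e_j=(0,k^{-j})$ for $j<0$. These span a space $H_+$, with complement $H_-=\{(O(k^{-1}),O(1))\}$ and projections $\pi_\pm$. The basis $e_{-M},\dots,e_{N-1}$ identifies pairs with $\C^n$-valued series in $\la$. Then $H_+$ and $H_-$ consist of the non-negative and the negative powers of $\la$, and multiplication by a pair is a matrix function of $\la$.

For $C=\sum c_j\L^j$, the symbols of $CP$ and $CQ$ form the pair $C*\chi=\sum c_jT^j\chi(x+j\ep)$. So \eqref{dress} says $L*\chi=\la\chi$. Note that
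\begin{equation}\label{tri}
\pi_+(\L^j*\chi)\in\begin{cases}e_j+\langle e_0,\dots,e_{j-1}\rangle,&j\geq0,\\ q_0(x+j\ep)e_j+\langle e_{j+1},\dots,e_{-1}\rangle,&j<0.\end{cases}
\end{equation}
Hence the matrix $Y$ with columns $\L^j*\chi$, $-M\leq j<N$, is an invertible power series in $\la^{-1}$. It satisfies
\begin{equation}\label{comp}
TY(x+\ep)=Y(x)A(x,\la),
\end{equation}
where $Ae_j=e_{j+1}$ for $j<N-1$ and $Ae_{N-1}=\la e_0-\sum_{j<N}u_je_j$. Since $\det A=\pm u_{-M}$, the space $YH_+$ consists of the $C*\chi$ with $C$ finite.

\begin{lemma}\label{linear}
Let $\dot P$ and $\dot Q$ contain only negative, respectively non-negative, powers of $\L$, and let $\dot\chi$ be the pair of their symbols. Then $\dot P=-(B_s)_-P$ and $\dot Q=(B_s)_+Q$ if and only if $\dot\chi+(\xi-\phi(\la)D)\chi\in YH_+$. In this case
\begin{equation}\label{proj}
\dot\chi=-Y\pi_-Y^{-1}(\xi-\phi D)\chi .
\end{equation}
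\end{lemma}
\begin{proof}
The components of $\dot\chi+(\xi-\phi D)\chi$ are the symbols of $C_1P$ and $C_2Q$, where
\[
C_1=\dot PP^{-1}+f(L^{\frac1N})-U_1\phi(L),\qquad C_2=\dot QQ^{-1}-g(L^{\frac1M})-U_2\phi(L).
\]
The powers of $\L$ are bounded above in $C_1$ and below in $C_2$. So the pair lies in $YH_+$ exactly when $C_1=C_2$, that is, when $\dot QQ^{-1}-\dot PP^{-1}=B_s$. Formula \eqref{proj} follows from $Y^{-1}\dot\chi\in H_-$.
\end{proof}

The operator $\nabla_s=\ep\pa_s+\xi-\phi D$ commutes with $\L^j*$. Thus \eqref{sato} implies that $Y^{-1}\nabla_sY$ is polynomial in $\la$.

\section{Tau function}
We associate an exact solution with a matrix function of $x$ and $\la$.

From now on $H=H_+\oplus H_-$ is the space of square integrable pairs on the circle $|\la|=2R$. A \emph{double loop} on $\Sigma_h$ is a holomorphic map
\[
\gamma:\Sigma_h\times\{R<|\la|<3R\}\to GL_n(\C),\qquad T\gamma(x+\ep,\la)=\gamma(x,\la).
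\]
We let it evolve by
\[
\Gamma=e^{-\xi/\ep}\gamma(x+\phi(\la),\la),\qquad W(x,t)=\Gamma H_+ .
\]
Call $W$ \emph{transversal} if $H=W\oplus H_-$.

\begin{prop}\label{tau}
Let $\gamma$ be a double loop on $\Sigma_{h+\delta}$ with $W(0,0)$ transversal. There is an exact solution on $\cU(h,\delta,3R)$ such that $\tau\neq0$ precisely where $W$ is transversal, and there $\chi$ is the element of $W$ with $\pi_+\chi=e_0$. At $f=g=0$ the function $\tau$ is bounded for $x$ in a compact set and $\|\phi\|_{3R}\leq\delta'<\delta$.
\end{prop}
\begin{proof}
Write $\sT[a]=\pi_+a|_{H_+}$. If $a,b$ are holomorphic near the circle, then $\sT[ab]-\sT[a]\sT[b]$ is of trace class, with trace norm controlled by the suprema of $a,b$ on an annulus. Put $\gamma_\theta=\gamma(\theta x+\theta\phi(\la),\la)$ and solve
\[
\pa_\theta K_\theta=\sT[(\pa_\theta\gamma_\theta)\gamma_\theta^{-1}]K_\theta,\qquad K_0=\sT[\gamma_0].
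\]
Then $K=K_1$ is invertible and depends holomorphically on $(x,\phi)$. The difference $\sT[\gamma_\theta]-K_\theta$ solves the same equation with a trace class source and zero initial value, so it is of trace class. Therefore
\[
\tau=\det\big(e^{\xi/\ep}\,\sT[\Gamma]K^{-1}\big)
\]
is defined, is holomorphic, and has the stated bound. It is nonzero exactly where $\sT[\Gamma]$ is invertible, that is, where $W$ is the graph of an operator $F:H_+\to H_-$. There we define $\chi=(P(k),Q(k))=e_0+Fe_0$.

Consider first the shift of $x$. We have $\Gamma(x+\ep)=T^{-1}\Gamma(x)$. Let $\sU e_j=e_{j-1}$; this invertible operator differs from $\sT[T^{-1}]$ by one of rank one. For $w\in W$, the vector $\sU^{-1}\pi_+T^{-1}w$ is $\pi_+w$ with the coefficient of $e_0$ replaced by the constant term of the second component of $w$. Hence $\sT[\Gamma(x+\ep)]=\sU Z\,\sT[\Gamma(x)]$, where $Z-1$ has rank at most one and $\det Z=q_0$. It follows that
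\[
\tau(x+\ep)=\det\big(e^{\xi/\ep}\sU e^{-\xi/\ep}\sU^{-1}\big)\,q_0\,\tau(x)\,c,\qquad c=\det\big(\sU K(x)K(x+\ep)^{-1}\big).
\]
The first factor is the exponential of the trace of $(\xi-\sU\xi\sU^{-1})/\ep$. This trace class operator has zero diagonal in the orthogonal basis $e_j$, so the factor is $1$.

The function $c$ has no zeros and depends only on $(x,\phi)$. By the Borel--Carath\'eodory inequality, $\log c$ is holomorphic on $\Sigma_h$ with values in the Fr\'echet space of holomorphic functions of $\phi$ bounded on each ball of radius $\delta'<\delta$. Now $\L-1$ is onto on $\mathcal{O}(\Sigma_h)$, because $H^1(\Sigma_h/\ep\Z,\mathcal{O})=0$. By nuclearity it is also onto on Fr\'echet-valued functions \cite[Ch.~43, 44, 50]{Tr}. Solve $(\L-1)m=\log c$ and replace $\tau$ by $e^{-m}\tau$. Then $q_0=\L\tau/\tau$.

We next prove \eqref{satof}. Replacing $f$ by $f-\ep[z]$, or $g$ by $g+\ep[z]$, multiplies $e^{\xi/\ep}$ by $\rho=(1-k/z,1)$, or by $\rho=(1,1-k/z)$. This multiplies $\tau$ by $\det(1+\rho\pi_+\rho^{-1}F)$. For $w=(w_1,w_2)\in H_-$, summing a geometric series gives $\rho\pi_+\rho^{-1}w=w_1(z)e_0$ in the first case, and $z^{-1}w_2(z)e_{-1}$ in the second. The first determinant is therefore $P(z)$. Since $\L^j*\chi\in W$ for all $j$, we have $e_{-1}+Fe_{-1}=\L^{-1}*\chi/q_0(x-\ep)$, and the second determinant is $Q(x-\ep,z)/q_0(x-\ep)$. Together with $q_0=\L\tau/\tau$ this gives \eqref{satof}.

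By \eqref{tri}, an element of $W$ whose projection is a finite combination of the $e_j$ equals $C*\chi$ for a finite $C$. For $\la\chi\in W$ this gives $\la\chi=L*\chi$ with $L$ of the form \eqref{lax}. Finally $\nabla_s\Gamma=0$ and $\chi=\Gamma w$ with $w\in H_+$, so $\nabla_s\chi=\Gamma(\ep\pa_s-\phi D)w\in W$. Lemma \ref{linear} yields \eqref{sato}.
\end{proof}

To find double loops we use the Oka--Grauert principle \cite{Gr,Fo} in the following form. If a holomorphic principal $GL_n$-bundle over a Stein manifold has a continuous section, then it has a holomorphic one. If the continuous section is holomorphic near a holomorphically convex compact set, it is a uniform limit there of global holomorphic sections.

\begin{lemma}\label{oka}
Let $\cR=(a,b)+i(-h,h)$, where $b-a>\ep$ and $a,b$ may be infinite. Let $L$ be holomorphic on $\cR$ with $u_{-M}\neq0$. Let $Y_0$ be an invertible holomorphic solution of \eqref{comp} on $(\cR\cup(\cR+\ep))\times\{R<|\la|<3R\}$. Then there is a double loop $\gamma$ on $\Sigma_h$ with $\gamma=Y_0\Phi$, where $\Phi$ is holomorphic and invertible on $\cR\times\C$. Moreover, on compact subsets of $\Sigma_h\times\{|\la|=2R\}$ it is a uniform limit of double loops on $\C$.
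\end{lemma}
\begin{proof}
Invertible solutions of $\Phi(x)=A\Phi(x+\ep)$ are sections of a principal bundle over $(\Sigma_h/\ep\Z)\times\C$. The base is Stein and has the homotopy type of a circle, and $GL_n$ is connected, so a holomorphic $\Phi$ exists. Then $\gamma=Y_0\Phi$ satisfies $T\gamma(x+\ep)=\gamma(x)$, and this equation extends it to $\Sigma_h$.

Double loops on $\C$ are the sections of a principal bundle over the Stein manifold $(\C/\ep\Z)\times\{R<|\la|<3R\}$. For $h'<h''<h$ the compact set $\{|\im x|\leq h',\ |\la|=2R\}$ is holomorphically convex in it. Extend $\gamma$ from $|\im x|\leq h''$ so that it is constant along vertical half-lines. This is a continuous section, and the second claim follows.
\end{proof}

\section{The Cauchy problem}
We construct three right inverses of discrete derivatives and prove Theorem \ref{cauchy}. All three come from the remark that, if $b=b_1+b_2$ and the sums converge, then
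\begin{equation}\label{J}
Jb=\sum_{j\geq1}\cT^{-j}b_1-\sum_{j\geq0}\cT^jb_2\qquad\text{satisfies}\qquad(\cT-1)Jb=b.
\end{equation}
Put $|x|_1=|\re x|+|\im x|$, and let $\cR_h=I+(-h,h)+i(-h,h)$.

\begin{lemma}\label{inv}
The operator $\cT-1$ has a bounded linear right inverse $J$ on holomorphic functions in the following cases.
\begin{enumerate}
\item[(i)] $\cT=\mu(x)\L^m$ with $m\geq1$ and $\sup_{\Sigma_r}|\mu^{\pm1}|<e^{\kappa m\ep}$, for the norm $\sup_{\Sigma_r}|b|e^{-\kappa|\re x|}$. If $\mu=1$, then $J$ takes bounded functions to functions of at most linear growth.
\item[(ii)] $\cT=\L^m$ with $0<|m|\leq n$, for the norm $\sup_{\Sigma_r}|b|e^{-\kappa|x|_1/\ep}$, where $0<\kappa<2\pi/n$. Here $\|J\|$ is bounded independently of $\ep$.
\item[(iii)] $\cT=\mu(x)\L$ with matrices $\mu^{\pm1}$ bounded on $\Sigma_1$ uniformly in $\ep$, provided that either the $\cT^{-j}$ or the $\cT^{j}$, $j\geq0$, have coefficients bounded uniformly in $j$ and $\ep$. Here, for $h<1$, $J$ takes bounded functions on $\cR_h$ to bounded functions on $\cR_h\cup(\cR_h+\ep)$. For small $\ep$ we have $\|J\|\leq e^{C_1h/\ep}$, with $C_1$ independent of $h$.
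\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $b_1=\beta b$ with $\beta(x)=\pi^{-1/2}\int_{-\infty}^xe^{-z^2}dz$. Then $|b_1|\leq C\|b\|e^{\kappa\re x}$ and $|b_2|\leq C\|b\|e^{-\kappa\re x}$, and the sums in \eqref{J} are dominated by geometric series. If $\mu=1$ and $b$ is bounded, they contain $O(1+|x|)$ bounded terms and a Gaussian tail.

(ii) We may assume $m>0$, since $\L^{-m}-1=-\L^{-m}(\L^m-1)$. Rescale $x$ so that the step is $1$ and the weight is $e^{\kappa'|x|_1}$, with $\kappa'=m\kappa<2\pi$. Let $\beta$ be a smooth function of $\re x$ which passes from $0$ to $1$ on $[0,1]$. Formula \eqref{J} with $b_1=\beta b$ gives a smooth solution $a_0$ with $\|a_0\|\leq C\|b\|$ and $\bar\pa a_0=\sum_{j\in\Z}(b\,\bar\pa\beta)(x+j)$. The periodic function
\[
a_1(x)=\iint(b\,\bar\pa\beta)(z)\,\big(\cot\pi(x-z)-i\operatorname{sgn}\im z\big)\,d^2z
\]
has the same $\bar\pa$-derivative. The kernel is bounded apart from integrable poles, and is $O(e^{-2\pi(|\im z|-|\im x|)})$ for $|\im z|>|\im x|+1$. So $|a_1|\leq C\|b\|e^{\kappa'|\im x|}$, whatever the width of the strip. Put $Jb=a_0-a_1$.

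(iii) Suppose that the $\cT^{-j}$ are bounded, and let $\re x=x_0$ be the left side of $\cR_h$. Let $\beta(\re x)$ pass from $0$ to $1$ on $[x_0+h/3,x_0+2h/3]$. Put $G(x)=e^{-(x-x_0)^2/h\ep}$ and
\[
w(x)=\frac{G(x)}{\pi}\iint_{\cR_h}\frac{(b\,\bar\pa\beta)(z)}{G(z)(x-z)}\,d^2z .
\]
On $\Sigma_h$ we have $\bar\pa w=b\,\bar\pa\beta$ and $|w|\leq C\|b\|e^{2h/\ep}e^{-(\re x-x_0)^2/h\ep}$. So $b_1=\beta b-w$ continues holomorphically from $\cR_h$ to the left half-strip, and $b_2=(1-\beta)b+w$ to the right half-strip, where it obeys the same bound as $w$. The first sum in \eqref{J} is $O(\ep^{-1}e^{2h/\ep}\|b\|)$. If $|\mu|\leq e^{C_2}$, the second is at most
\[
C\|b\|e^{2h/\ep}\sum_{j\geq0}e^{C_2j-j^2\ep/h}\leq C'\ep^{-1}e^{(2+C_2^2/4)h/\ep}\|b\| .
\]
If instead the $\cT^j$ are bounded, place the cutoff and the Gaussian at the right side of $\cR_h$; the two sums exchange their roles.
\end{proof}

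\begin{proof}[Proof of Theorem \ref{cauchy}]
The equation $L*\chi=\la\chi$ reads
\begin{equation}\label{PQ}
\begin{aligned}
&\Big(\L^N-1+\sum_{j<N}u_jk^{j-N}\L^j\Big)P(k)=0,\\
&\Big(u_{-M}\L^{-M}-1+\sum_{j>-M}u_jk^{-j-M}\L^j\Big)Q(k)=0.
\end{aligned}
\end{equation}
Apply $-\L^Mu_{-M}^{-1}$ to the second equation. Both then have the form $(\cT-1+\cK)a=0$. Here $\cT=\L^N$ or $\L^Mu_{-M}^{-1}$, and $\cK$ is a polynomial in $k^{-1}$ without constant term, bounded in the norms of Lemma \ref{inv}(i). By that lemma $(1-\L^{-M})\log q_0=\log u_{-M}$ has a solution of at most linear growth, and then $\cT q_0=q_0$ for the second $\cT$. Take $\kappa$ large and put
\[
P(k)=(1+J\cK)^{-1}1,\qquad Q(k)=(1+J\cK)^{-1}q_0,
\]
with the respective $J$ and $\cK$. These series converge for large $k$ and solve \eqref{PQ}.

Their matrix $Y$ is invertible at $\la=\infty$. For large $R$ it is therefore invertible when $|\la|>R$, $0\leq\re x\leq\ep$ and $|\im x|\leq h+\delta$, and then on all of $\Sigma_{h+\delta}$ by \eqref{comp}. Lemma \ref{oka} gives a double loop with $W(x,0)=YH_+$. This space is transversal, since $YH_-=H_-$, and it contains $\chi$. Proposition \ref{tau} concludes the proof.
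\end{proof}

Neither the bound on the logarithmic times nor the boundedness of the data can be omitted, as the case $N=M=1$ shows.

\begin{exam}
No exact solution with $\delta=\infty$ has the data $u_0=\cos(2\pi x/\ep)$, $u_{-1}=1$. Indeed, in the time $\theta=\phi_1$ the Lax equation is
\[
\ep\pa_\theta L=L\,DL-[(LU_1)_++(LU_2)_-,L]=L\,DL-[\alpha+u_{-1}\beta\L^{-1},L],
\]
where $(1-\L^{-1})\alpha=-Du_0$ and $(\L-1)\beta=Du_{-1}/u_{-1}$. For $\ep$-periodic $u_0,u_{-1}$ it reduces to
\[
\pa_\theta u_0=u_0\pa_xu_0+2\pa_xu_{-1},\qquad \pa_\theta u_{-1}=u_0\pa_xu_{-1}+2u_{-1}\pa_xu_0 .
\]
By induction on the order in $\theta$, the solution stays periodic and obeys this system. So $z=u_0+2\sqrt{u_{-1}}$ satisfies $\pa_\theta z=z\pa_xz$, whence $z=z_0(x+\theta z)$ with $z_0(x)=2+\cos(2\pi x/\ep)$.

Fix a generic $x$ and put $\theta(y)=(y-x)/z_0(y)$. If $u_0,u_{-1}$ were meromorphic in $\theta\in\C$, the identity
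\[
\big(z_0(y)-u_0(x,\theta(y))\big)^2=4u_{-1}(x,\theta(y))
\]
would continue from a neighbourhood of $y=x$ to all $y$ with $z_0(y)\neq0$. By Picard's theorem a generic $\theta$ has infinitely many preimages $y$. The numbers $z_0(y)=(y-x)/\theta$ would be infinitely many roots of one quadratic equation.
\end{exam}

\begin{exam}
No exact solution has the data $u_0=x$, $u_{-1}=1$. By \eqref{PQ}, the function $m(x)=P(x,k)/(kP(x+\ep,k))$ satisfies $1/m(x)=k-x-m(x-\ep)$. For generic real $x$ it is thus the moment series of the Jacobi matrix with diagonal entries $x-j\ep$, $j\geq0$, and off-diagonal entries $1$. This matrix is unbounded, so the series diverges. In particular the exponentially small change of the data in Theorem \ref{main}(b) is unavoidable, even for entire data.
\end{exam}

\section{Gevrey estimates}
In this section $\ep$ is formal. We bound all the flows at once by means of a Riccati equation.

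Put $y=D\log\chi$ and $V=\chi^{-1}Y$. The columns of $V$ are $T^je^{S_jy}$, and $L*\chi=\la\chi$ becomes
\begin{equation}\label{ricc}
\sum_{j=-M}^Nu_jT^je^{S_jy}=\la .
\end{equation}
In components,
\begin{equation}\label{fix}
\begin{aligned}
S_Ny_1&=\log\Big(1-\sum_{j<N}u_jk^{j-N}e^{S_jy_1}\Big),\\
S_{-M}y_2&=-\log u_{-M}+\log\Big(1-\sum_{j>-M}u_jk^{-j-M}e^{S_jy_2}\Big).
\end{aligned}
\end{equation}
These equations determine $y$ recursively as a series in $k^{-1}$ with coefficients in $\cAh$, and $y|_{k=\infty}=(0,2\res\log L)$.

Let $\Theta_s=\dot\chi/\chi$, with $\dot\chi$ as in \eqref{proj}. Its coefficients lie in $\cAh$, its value at $k=\infty$ is $(0,\res B_s)$, and
\begin{equation}\label{theta}
\Theta_s=-V\pi_-V^{-1}(\xi-\phi y).
\end{equation}
If $k$ has degree $1/N$ in the first component and $1/M$ in the second, then $y$ has degree $0$ and $\Theta_s$ has degree $\deg s$. The variation \eqref{sato} changes $L$ by the Lax flow and $y$ by $\pa_x\Theta_s$. Since \eqref{fix} determines the variation of $y$ from that of $L$, we get $\pa_sy=\pa_x\Theta_s$. The flows commute, so $\pa_s\Theta_{s'}-\pa_{s'}\Theta_s$ is killed by $\pa_x$; having positive degree, it vanishes. Differentiating \eqref{ricc} gives, for $u=(u_{-M},\dots,u_{N-1})$,
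\begin{equation}\label{flow}
\pa_su=-V^{-1}\sum_ju_jT^je^{S_jy}S_j\pa_x\Theta_s .
\end{equation}

Fix $0<\rho\leq1/(en)$. Let $\cB_r$ be the space of series $a=\sum a_j\ep^j$, holomorphic on $I_r$, with
\[
\|a\|_r=\sum_j\frac{\rho^j}{j!}|a_j|_j<\infty,\qquad |b|_j=\sup_{I_r}\,(r-\operatorname{dist}(x,I))^j|b(x)| .
\]
In this definition and in the next lemma we also allow $I=\R$. The space $\cB_r$ is a Banach algebra. Its elements are Gevrey on $I_{r'}$ for $r'<r$, and a Gevrey series on $I_r$ lies in $\cB_r$ if $\rho$ is small. Cauchy's estimate gives $\|\pa_xa\|_{r'}\leq\|a\|_r/(r-r')$ and Nagumo's inequality $|b'|_{j+1}\leq e(j+1)|b|_j$. Hence $\|D\|\leq e\rho\leq1/n$. For $0<|j|\leq n$ it follows that $\|S_j/j-1\|\leq e-2<1$, so the operators $S_j^{\pm1}$ are bounded on $\cB_r$.

\begin{lemma}\label{bounds}
For each $K$ there is $R_0$ with the following properties on the ball $\|v\|_r<K$.
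\begin{enumerate}
\item[(i)] The series $y$ and $V^{\pm1}$ are bounded holomorphic $\cB_r$-valued functions of $v$ and of $k$, respectively $\la$, for $R_0<|\la|\leq\infty$.
\item[(ii)] For $R\geq2R_0$, the series $\Theta_s$ and $\pa_sv$ are holomorphic in $v$, and
\[
\|\Theta_s\|_r\leq C\|s\|_{3R}\quad(|\la|\geq R),\qquad \|\pa_sv\|_{r'}\leq\frac{C\|s\|_{3R}}{r-r'} .
\]
\end{enumerate}
The constants do not depend on $r,r'$.
\end{lemma}
\begin{proof}
For large $k$, the equations \eqref{fix} define a contraction of the unit ball around $y|_{k=\infty}$, holomorphic in $v$ and $k^{-1}$. By \eqref{tri}, $V|_{\la=\infty}$ consists of two triangular blocks with diagonal entries $1$ and $e^{2S_j\res\log L}$. It has a bounded inverse, and (i) follows after increasing $R_0$. For (ii), compute $\pi_-$ in \eqref{theta} by a Cauchy integral over $|\la|=3R/4$, and evaluate \eqref{flow} at $\la=2R$.
\end{proof}

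Let $v^0$ be as in Theorem \ref{main}. Choose $\rho$ with $v^0\in\cB_r^n$, and take $K=\|v^0\|_r+3$. Let $\sigma=(\sigma_1,\sigma_2)$ be the formal version of $\ep\log\chi$, defined along the formal solution by the compatible equations
\[
\pa_x\sigma=y,\qquad \pa_s\sigma=\Theta_s,\qquad \sigma|_{x=t=0}=0 .
\]
Write $\sigma|_{k=\infty}=(0,\sigma_0)$.

\begin{prop}\label{gevrey}
Let $R\geq2R_0$. On a ball around $0$ in $\TT_{3R}$, the formal solution is a holomorphic function of $t$ with $\|v(t)-v^0\|_{r/2}\leq1$. On that ball $\sigma$ is Gevrey for $x\in I_{r/4}$ and $|\la|\geq R$.
\end{prop}
\begin{proof}
By Lemma \ref{bounds} and Cauchy's estimate, on the unit balls around $v^0$ the vector field $\pa_sv$ and its differential are bounded by $C\|s\|_{3R}/(r_1-r_2)$ as maps from $\cB_{r_1}^n$ to $\cB_{r_2}^n$, for $r_2<r_1\leq r$. These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem \cite{Ni}. It gives a unique holomorphic integral curve through $v^0$, which stays in the unit ball of $\cB_{r/2}^n$ for a complex time of size $c/\|s\|_{3R}$. Its Taylor coefficients are continuous homogeneous polynomials in $s$, namely the homogeneous parts of the formal solution. Cauchy's estimate shows that their sum converges uniformly on a ball. For $\sigma$ use
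\[
\sigma=\int_0^xy(v^0)\,dx+\int_0^1\Theta_t(v(\theta t))\,d\theta .\qedhere
\]
\end{proof}

For two logarithmic times we must also control the constant of integration in \eqref{omega}.

\begin{lemma}\label{loglog}
Let $s,s'$ be the directions $\phi_p,\phi_q$. Along the solution of Proposition \ref{gevrey}, the coefficient of $\ep^j$ in $\Omega_{ss'}|_{x=0}$ is bounded by $C^{j+1}j!\,\|s\|_{3R}\|s'\|_{3R}$, with $C$ independent of $p,q,t$.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega_{ss'}$. By \eqref{omega} and Lemma \ref{bounds}, $X=\pa_x\Omega=S_1^{-1}\pa_{s'}\res B_s$ is a holomorphic map from $\{\|v\|_{r/2}<K-1\}$ to $\cB_{r/4}$, bounded by $C\|s\|\|s'\|$. We first estimate the differential $d\Omega(v)w$ at $x=0$, for $v$ in a slightly smaller ball. Put $x_1=r/8$ and
\[
\beta_j(x)=\int_x^{x_1}z^j(x_1-z)^jdz\Big/\int_0^{x_1}z^j(x_1-z)^jdz .
\]
This polynomial is bounded by $C^{j+1}$ on $I_r$. It is $1+O(x^{j+1})$ at $0$ and vanishes to order $j+1$ at $x_1$. The coefficient of $\ep^j$ in $d\Omega(v)w$ involves at most $j$ derivatives of $w$. Its value at $0$ is therefore the coefficient of $\ep^j$ in $-\int_0^{x_1}dX(v)(\beta_jw)\,dx$, which is at most $C^{j+1}j!\,\|s\|\|s'\|\|w\|_{r/2}$.

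Let $\cE$ be the scaling vector field $\cE u_j=(1-j/N)u_j$, and let $d=p+q$. On elements of degree $d$, the operator $\cE-d$ is a multiple of the derivative with respect to the generator $\log u_{-M}$. Since $X$ is at most quadratic in this generator, $(\cE-d)^3\Omega$ is killed by $\pa_x$, so it vanishes. Thus
\[
\Omega=3d^{-1}\cE\Omega-3d^{-2}\cE^2\Omega+d^{-3}\cE^3\Omega .
\]
We have just bounded $\cE\Omega=d\Omega(v)\cE v$. Cauchy's estimate along the flow of $\cE$ bounds the other two terms.
\end{proof}

\begin{exam}\label{diverge}
For $u_{-M}=1+x$ and $j\geq1$, the coefficient of $\ep^j$ in $\res\log L$ at $x=0$ is $-M^{j-1}\mathsf{b}_j/2j$, where $\mathsf{b}_j$ is the Bernoulli number. As $|\mathsf{b}_j|\sim2\,j!/(2\pi)^j$ for even $j$, the series diverges. By \eqref{ftau}, the factor $j!$ in Theorem \ref{main}(a) cannot be replaced by a smaller power of $j!$, for any $N,M$.
\end{exam}

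\section{The limit of small lattice step}
We now prove Theorem \ref{main}. The truncated formal solution gives a double loop at $t=0$, and for small times the evolution amplifies the truncation error too little to matter.

Let $\hat\sigma$ be a truncation of $\sigma$, let $\hat\chi=e^{\hat\sigma/\ep}$, and let $\hat Y$ be the matrix with columns $T^j\hat\chi(x+j\ep)$. Then $\hat V=\hat\chi^{-1}\hat Y\approx V$, so $\hat Y$ is invertible for $R\leq|\la|\leq\infty$. Call a family of double loops $\gamma_\ep$ \emph{adapted} if, for some $h>0$,
\begin{equation}\label{adapt}
\gamma_\ep=\hat Y|_{t=0}\,(1+E)\,\Phi\quad\text{on }I_h\times\{|\la|=2R\},\qquad E\approx0,
\end{equation}
with $\Phi$ holomorphic and invertible on $I_h\times\C$. No bound on $\Phi$ is required. The condition does not depend on the choice of truncation.

\begin{lemma}\label{adapted}
For large $R$ there is an adapted family of double loops on $\C$. Under the hypothesis of Theorem \ref{main}(c) there is also an adapted family on a fixed strip whose exact solutions have initial value $v^0$.
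\end{lemma}
\begin{proof}
We work at $t=0$. Let $\hat L$ be given by a truncation of $v^0$, and let $A$ be its matrix. By Lemma \ref{bounds}(i) and \eqref{ricc}, there are $c_0,C>0$, independent of $R$, such that
\begin{equation}\label{quasi}
(\hat L-\la)*\hat\chi=\la\hat\chi\cdot O(e^{-c_0/\ep}),\qquad|\hat\sigma-(0,\hat\sigma_0)|\leq C|x|/|k|
\end{equation}
on $I_{r/2}\times\{|\la|>R_0\}$.

Put $\kappa=c_0/8$. By Runge's theorem there is a trigonometric polynomial $\Pi$, with a large real period and independent of $\ep$, such that $|\hat\sigma_0-\Pi|\leq\kappa/2$ on $I_{r/2}$ for small $\ep$. Set
\[
\sq=(1,e^{\Pi/\ep}),\qquad\tilde Y=\sq^{-1}\hat Y,\qquad\tilde T=T\sq(x+\ep)/\sq(x).
\]
For large $R$, \eqref{quasi} gives on the annulus $R<|\la|<3R$
\[
\tilde Y^{\pm1}=O(e^{\kappa/\ep}),\qquad \tilde YA=(1+E_0)\tilde T\tilde Y(x+\ep),\qquad E_0=O(e^{(2\kappa-c_0)/\ep}).
\]
The matrix $Y_0=\sq(1+Z)\tilde Y$ solves \eqref{comp} if and only if
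\begin{equation}\label{Z}
(\cT-1)Z=(1+Z)E_0,\qquad \cT Z=\tilde TZ(x+\ep)\tilde T^{-1}.
\end{equation}

The operator $\cT$ preserves the four blocks of $Z$ defined by the two components of a pair. The blocks of $T$ satisfy $T_1^N=\la$ and $T_2^M=\la^{-1}$, so $\cT^{NM}=\L^{NM}$ on the diagonal blocks. Take $R$ so large that $(\frac1N+\frac1M)\log R\geq\sup_{\Sigma_1}|\Pi'|$. Then the $\cT^{-j}$ are uniformly bounded on one off-diagonal block, and the $\cT^j$ on the other. So Lemma \ref{inv}(iii) applies to each block.

Choose $h<r/8$ with $C_1h<c_0/4$. Then $Z\mapsto J((1+Z)E_0)$ is a contraction, and its fixed point solves \eqref{Z} on $\cR_h$. Moreover $Y_0=\hat Y(1+\tilde Y^{-1}Z\tilde Y)$ with $\tilde Y^{-1}Z\tilde Y=O(e^{-c_0/4\ep})$. Apply Lemma \ref{oka} to $Y_0$. For each $\ep$ choose a double loop $\gamma_\ep$ on $\C$ so close to $Y_0\Phi$ that $|Y_0^{-1}\gamma_\ep\Phi^{-1}-1|\leq e^{-1/\ep}$ on $I_{h/2}\times\{|\la|=2R\}$. This family is adapted.

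In case (c) we have $\hat L=L$, and Lemma \ref{bounds} with $I=\R$ gives \eqref{quasi} on all of $\Sigma_{r/2}$. Choose a new $\kappa<2\pi/n$ with $4\kappa|x|_1<c_0$ on $I_{r/2}$, and use the norm of Lemma \ref{inv}(ii) on $\Sigma_{r/2}$. Substitute $Q=e^{\hat\sigma_0/\ep}\tilde Q$ in \eqref{PQ}. The coefficients stay bounded, and that of $\L^{-M}$ in the second equation becomes $1+O(e^{-c_0/\ep})$. So the equations for $a=P$ and $a=\tilde Q$ have the form
\[
(\L^m-1+\cK)a=0,\qquad m\in\{N,-M\},\qquad\|\cK\|\leq C(|k|^{-1}+e^{-c_0/\ep}).
\]
Let $\hat a$ be the approximate solution given by $\hat\chi$. For large $R$ and $|\la|\geq R$, \eqref{quasi} shows that $|\hat a^{\pm1}|\leq e^{\kappa|x|/\ep}$, and that the error $b=(\L^m-1+\cK)\hat a$ has norm $O(e^{-c_0/\ep})$. Then
\[
a=\hat a-J(1+\cK J)^{-1}b
\]
is an exact solution, holomorphic at $k=\infty$, and $a/\hat a-1=O(e^{-c_0/2\ep})$ on $I_{r/2}$. Also $P(\infty)=1$, because the error for $P$ vanishes at $k=\infty$. The resulting matrix $Y$ is $\hat Y(1+E)$ with $E\approx0$ on $I_{r/4}$, for $|\la|\geq R$. By \eqref{comp} it is invertible on $\Sigma_{r/8}$. We conclude as in the proof of Theorem \ref{cauchy}.
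\end{proof}

Fix $R$ and one of these families. From now on $h$ is decreased whenever needed.

\begin{prop}\label{wave}
For small $h$ and $\ep$, the space $W(x,t)$ is transversal for $x\in I_h$ and $\|t\|_{3R}<h$. On this set $\ep\log\chi\approx\sigma$, uniformly for $|\la|\geq3R$.
\end{prop}
\begin{proof}
Along the formal solution consider
\[
C_s=Y^{-1}\nabla_sY=V^{-1}(\Theta_s-\phi y+\nabla_s)V .
\]
It is Gevrey on the circle, uniformly for $\|s\|_{3R}\leq1$. It is polynomial in $\la$ for polynomial $s$, hence holomorphic in the disc for all $s$. Therefore $\hat Y^{-1}\nabla_s\hat Y=\hat C_s+O(e^{-c/\ep})$ on the circle, where $\hat C_s$ is holomorphic in the disc and $|\hat C_s|\leq C\|s\|_{3R}$. Decrease $c$ so that also $E=O(e^{-c/\ep})$ in \eqref{adapt}. These constants remain valid when $h$ decreases.

Fix $x$ and $t=(f,g,\phi)$. For $0\leq\theta\leq1$ put $x_\theta=x+(1-\theta)\phi(\la)$ and
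\[
\cY(\theta)=e^{\theta\xi/\ep}\,\hat Y(x_\theta,\theta t,\la).
\]
Then $\ep\pa_\theta\cY=\cY\cdot(\hat Y^{-1}\nabla_t\hat Y)(x_\theta,\theta t,\la)$. Let $G$ be the value at $\theta=1$ of the solution of
\[
\ep\pa_\theta G=G\,\hat C_t(x_\theta,\theta t,\la),\qquad G|_{\theta=0}=1 .
\]
It is holomorphic and invertible in the disc, and $|G^{\pm1}|\leq e^{Ch/\ep}$. By Gronwall's inequality $\cY(1)^{-1}\cY(0)=(1+E_1)G^{-1}$ with $E_1=O(\ep^{-1}e^{(2Ch-c)/\ep})$. Both $G$ and $\Phi(x+\phi(\la),\la)$ map $H_+$ onto itself. So \eqref{adapt} gives
\[
W(x,t)=\hat Y(x,t)(1+E_2)H_+,\qquad 1+E_2=(1+E_1)G^{-1}(1+E)G,
\]
with $E$ evaluated at $x+\phi(\la)$. If $2Ch<c$, then $E_2\approx0$.

Hence $\sT[1+E_2]$ is invertible. The space $(1+E_2)H_+$ is transversal and contains a vector $e_0+w$, with $w\in H_-$ exponentially small. Since $\hat YH_-=H_-$, the space $W$ is transversal too, and
\[
\chi=\hat Y(e_0+w)=\hat\chi\cdot(1+\hat Vw).
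\]
By Cauchy's formula $\hat Vw\approx0$ uniformly for $|\la|\geq3R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{tau} gives exact solutions $\tau$ without zeros on the set of Proposition \ref{wave}. They are entire for the first family of Lemma \ref{adapted}, and have initial value $v^0$ for the second. In terms of symbols,
\[
L^{\frac1N}P=kP,\qquad L^{\frac1M}Q=kQ,\qquad U_1P=DP,\qquad U_2Q=DQ .
\]
Divide by $P(k)$ or $Q(k)$. These triangular systems express each coefficient of the roots and of the logarithm as a polynomial in finitely many coefficients of $D\log\chi$ and $\L^j\chi/\chi$, and in the $q_0/\L^jq_0$. The same formulas hold in the formal theory, and the same applies to $L$. So Proposition \ref{wave} gives the asymptotics of all these coefficients. It remains to treat $\tau$. We may multiply it by any entire $\ep$-periodic function of $x$ and $\phi$ without zeros, since this does not affect \eqref{satof}.

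First let $f=g=0$, and define
\[
\cF=\int_0^1(1-\theta)\,\Omega_{tt}(v(\theta t))\big|_{x=0}\,d\theta+\int_0^xS_1^{-1}\sigma_0\,dx ,
\]
where $\Omega$ is extended bilinearly. This series is Gevrey by Lemma \ref{loglog} and Proposition \ref{gevrey}. It satisfies $(\L-1)\cF=\ep\sigma_0$. By the symmetries of $\Omega$ and by \eqref{omega}, $\pa_s\pa_{s'}\cF=\Omega_{ss'}$ for logarithmic $s,s'$.

Multiplying $\tau$ by an integer power of $e^{2\pi ix/\ep}$, we can arrange that $(\L-1)\log\tau$ is the branch of $\log q_0$ with $\ep\log q_0\approx\sigma_0$. Then $\Delta=\ep^2\log\tau-\hat\cF$ satisfies $(\L-1)\Delta\approx0$. For small $h$, Lemma \ref{inv}(iii) with $\cT=\L$ shows that on $\cR_h$ the function $\Delta$ is the sum of a function $\approx0$ and of an $\ep$-periodic holomorphic function. For fixed $\ep$ the periodic part is bounded on smaller domains, by Proposition \ref{tau} and the Borel--Carath\'eodory inequality. So a partial sum $\Delta'$ of its Fourier series in $x$ and its Taylor series in $\phi$ approximates it within $e^{-1/\ep}$ on a fixed smaller domain. Replace $\tau$ by $\tau e^{-\Delta'/\ep^2}$. Now $\ep^2\log\tau\approx\cF$ at $f=g=0$.

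For the other times we argue as in \cite{DKJM}. Put $\pa^f=\sum k^{-j-1}\pa/\pa f_j$ and $\pa^g=\sum k^{-j-1}\pa/\pa g_j$. Differentiating the logarithms of \eqref{satof} gives
\begin{align*}
\ep^2\pa^f\log\tau&=(\pa_k-\ep\pa^f)\,\ep\log P(k),\\
\ep^2\pa^g\log\tau&=-(\pa_k+\ep\pa^g)\L^{-1}\ep\log(Q(k)/q_0).
\end{align*}
Integrate these identities against $f$ and $g$ over $|\la|=4R$ and use Proposition \ref{wave}. We get $\ep^2\pa_s\log\tau\approx\omega_s$, uniformly for $s=(f,g,0)$ with $\|s\|_{4R}\leq1$. Here $\omega_s$ is the Gevrey series given by the same formulas with $\sigma_1$ and $\sigma_2-\sigma_0$ in place of $\ep\log P$ and $\ep\log(Q/q_0)$. Integration along segments extends $\cF$ to a Gevrey series on $I_h\times\{\|t\|_{4R}<h\}$ with $\ep^2\log\tau\approx\cF$. By uniqueness of asymptotic expansions, $\pa_s\cF=\omega_s$ and $(\L-1)\cF=\ep\sigma_0$ on this set. The last identity means $S_1\pa_x\cF=\sigma_0$, which implies the second and third equations in \eqref{ftau}.

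Let $s$ be a non-logarithmic monomial direction and $s'$ any monomial direction. Then $\pa_{s'}\omega_s$ is given by the formulas for $\omega_s$ with $\Theta_{s'}$ in place of $\sigma$. It is therefore the value of an element of $\cAh$ of degree $\deg s+\deg s'$ which does not depend on the solution. From $(\L-1)\cF=\ep\sigma_0$ we see that this element satisfies \eqref{omega} on every analytic datum, hence identically. So it is $\Omega_{ss'}$.

If $s'$ and $s''$ are both logarithmic, the derivative of $\pa_{s'}\pa_{s''}\cF-\Omega_{s's''}$ along such an $s$ is $\pa_{s''}\Omega_{ss'}-\pa_s\Omega_{s's''}=0$. This difference vanishes at $f=g=0$, so it vanishes everywhere. This proves \eqref{ftau}, and the theorem follows with $4R$ in place of $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Decrease $r$ so that the coefficients of $v^0$ are bounded. Consider data $w$, independent of $\ep$, in a small ball around $v^0|_{\ep=0}$ for the supremum norm. The constants in the proof of Theorem \ref{main}(a),(b) depend only on $I$, $r$, a bound for $w$ and the polynomial $\Pi$, and one $\Pi$ serves for the whole ball. So the conclusions hold uniformly in $w$. The coefficients $\cF_j[w]$ are bounded holomorphic functions of $w$, and so are those of the other formal series.

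Substituting $w=v^0$ and expanding in $\ep$ gives the formal solution with datum $v^0$ and a solution $\cF$ of \eqref{ftau}. By Borel's lemma there is a family $w_\ep$ in the ball with asymptotic expansion $v^0$. Let $\tau_\ep$ be the entire solution constructed for the datum $w_\ep$ and the step $\ep$. For each $m$,
\[
\ep^2\log\tau_\ep=\sum_{j<m}\ep^j\cF_j[w_\ep]+O(\ep^m),
\]
and by Taylor's formula this agrees with $\cF$ up to $O(\ep^m)$. The coefficients of the operators are treated in the same way.
\end{proof}

\end{document}
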